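\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{question}{Question}
\newcommand{\ca}{{\mathcal A}}
\newcommand{\ce}{{\mathcal E}}
\newcommand{\ct}{{\mathcal T}}
\newcommand{\cu}{{\mathcal U}}
\newcommand{\cv}{{\mathcal V}}
\newcommand{\barw}{{\overline W}}
\newcommand{\crit}{\operatorname{crit}}
\newcommand{\lh}{\operatorname{lh}}
\newcommand{\gen}{\operatorname{gen}}
\newcommand{\ult}{\operatorname{Ult}}
\newcommand{\cat}{{}^\frown}
\newcommand{\restrict}{\mathord\upharpoonright}
\newcommand{\jonsson}{J\'onsson}
\newcommand{\erdos}{Erd\H os}

\begin{document}
\title{A Shorter Proof that $\delta$-\jonsson{} Cardinals\\
are $\delta$-\erdos{} in the Core Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
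\maketitle

\begin{abstract}
Mitchell proved that, below a Woodin cardinal, $\delta$-\jonsson{} cardinals
are $\delta$-\erdos{} in the Steel core model. He obtained the same conclusion
for generic extensions of extender models and for the minimal model with a
Woodin cardinal. We give a shorter proof of all three statements. The main
comparison is carried out with no reference to lifted phalanxes, and one
maximality lemma supplies the rest of the core model theory.
\end{abstract}

\section{Introduction}

A \jonsson{} cardinal need not be Ramsey, but it tends to be Ramsey in
canonical inner models. Kunen \cite{kunen} proved this for $L[U]$, and Mitchell
\cite{mitchell79} and Jensen \cite{djk} for the Dodd--Jensen core model. In
\cite{mitchell} Mitchell reached Steel's core model $K$. His theorem concerns
the following two properties, the second of which comes from Baumgartner
\cite{baumgartner}. All structures have countable languages.

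\begin{defn}
For cardinals $\delta<\kappa$, we call $\kappa$ \emph{$\delta$-\jonsson} if each
structure on $\kappa$ has an elementary substructure of order type $\delta$. We
call it \emph{$\kappa$-\jonsson} if each structure on $\kappa$ has a proper
elementary substructure of size $\kappa$.
\end{defn}

\begin{defn}
For $\delta\le\kappa$, we call $\kappa$ \emph{$\delta$-\erdos} if, given a
structure $\ca$ on $\kappa$ and a club $C\subseteq\kappa$, some $D\subseteq C$ of
order type $\delta$ is a \emph{normal} set of indiscernibles for $\ca$. Normality
means that, on increasing tuples from $D$, a function definable without
parameters either is constant or never takes a value below its first argument.
\end{defn}

\begin{thm}[Mitchell]\label{main}
Let $L[\ce]$ be a fully iterable extender model as in \cite{fsit}. Assume one of
the following.
\begin{enumerate}
\item No class model has a Woodin cardinal, and $L[\ce]$ is the Steel core model.
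\item No class model has a Woodin cardinal, and $V$ is a set generic extension of
$L[\ce]$.
\item $V=L[\ce]$ is a minimal model for a Woodin cardinal.
\end{enumerate}
If $\delta$ is regular and uncountable and $\kappa$ is $\delta$-\jonsson, then
$\kappa$ is $\delta$-\erdos{} in $L[\ce]$.
\end{thm}

Minimality has Mitchell's meaning. The length $\eta$ of $\ce$ is Woodin, while
the models $L[\ce\restrict\beta]$ with $\beta<\eta$ are fully iterable and neither
they nor their iterations reach a Woodin cardinal. Thus each of them satisfies
(2), with the trivial forcing. Full iterability is spelled out below.

The plan of our proof is Mitchell's, and through him it owes much to the covering
lemma \cite{mss}. Three of its devices are his: passing to a small hull during a
comparison, lifting the last model and examining the first extender on a branch,
and taking an ultrapower of the longest level which the indiscernibles measure.
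The simplifications are these.
\begin{itemize}
\item Mitchell passes to a hull when a certain lifted phalanx has a bad iteration
tree, and he needs two reflection lemmas to control such trees. We pass to a hull
when it fails to embed into an iterate of the opposite side. Lifting and bad trees
then play no part in the comparison.
\item His separate phalanx arguments become a single one, lemma~\ref{max}.
\item His $\varphi$-minimal models are replaced by a stationary partition.
\item We obtain true indiscernibles in $V$. This removes his relation $\in_0$, his
closures under a filter, and his iterated ultrapowers.
\end{itemize}
Neither the covering lemma nor any lemma of \cite{mitchell} is assumed.

Fix $\delta$ and $\kappa$ as in the theorem. We first record the form in which the
hypothesis is used, and dispose of clause (3).

\begin{prop}\label{hull}
If $\chi>\kappa$ is regular and $p\in H_\chi$, there is $X\prec H_\chi$ of size
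$\delta$ such that $p,\delta,\kappa\in X$, the order type of $X\cap\kappa$ is
$\delta$, and $\delta\not\subseteq X$.
\end{prop}
\begin{proof}
The Skolem terms of $(H_\chi,\in,p,\delta,\kappa)$ induce a structure on $\kappa$.
Apply the hypothesis to it, and let $X$ be the Skolem hull of the resulting
substructure. Taking the hull adds no ordinals below $\kappa$. If $\delta<\kappa$
then $X\cap\delta$ is a proper initial segment of $X\cap\kappa$, so
$\delta\not\subseteq X$.
\end{proof}

If $\pi$ inverts the transitive collapse of $X$, then $\pi(\delta)=\kappa$ and
$\crit(\pi)<\delta$.

\begin{lem}
The theorem under hypothesis (2) implies the theorem under hypothesis (3).
\end{lem}
\begin{proof}
If $\kappa<\eta$, work in $L[\ce\restrict\kappa^+]$, which has all the subsets of
$\kappa$. If $\delta<\kappa=\eta$, then every club in $\kappa$ has a measurable
limit point above $\delta$, and a normal measure there gives the indiscernibles.

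In the remaining cases $\kappa>\eta$ or $\delta=\kappa=\eta$, and we reach a
contradiction. Write $V=L[A]$ with $A\subseteq\eta$, take $X$ with $A\in X$, and
put $\bar A=\pi^{-1}(A)\subseteq\delta$. As $\delta$ is regular, the bounded
subsets of $\delta$ in $L[\bar A]$ lie in $L_\delta[\bar A]$. So we can form the
ultrapower of $L[\bar A]$ by $\pi\restrict L_\delta[\bar A]$. Any countably many
functions used in it lie in a hull of size less than $\delta$ which includes their
domains and meets $\delta$ in an ordinal. The collapse of this hull belongs to
$L_\delta[\bar A]$, and its image under $\pi$ is well founded. Hence so is the
ultrapower, which is therefore $L[A]=V$.

Now argue as in \cite{suzuki,vw}. The least critical point of an ultrapower map
from a model $L[B]$ into $V$ is definable. It thus lies in the range of every such
map, which is absurd.
\end{proof}

From now on we assume (1) or (2), and we put $\lambda=\kappa^{++}$.

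\subsubsection*{Iteration trees and the model $W$}

Our references are \cite{fsit,cmip,outline}. We suppress fine structural degrees
where possible. We write $M|\xi$ for the level of $M$ of height $\xi$, $\lh(E)$ for
the index of an extender, and $\gen(E)$ for the strict supremum of its generators.

For a normal tree $\cv$, let $\cv^{\nu}$ be the initial segment which uses the
extenders of length at most $\nu$. The phalanx $\cv\oplus_\nu Q$ consists of the
models of $\cv^\nu$, the last of them with exchange ordinal $\nu$, followed by $Q$.
\emph{Full iterability} of a mouse means that it, its initial segments and its
nondropping iterates are iterable for stacks of normal trees and satisfy the
following.
\begin{itemize}
\item[(I)] If $\cv$ is a normal tree on the mouse, $Q$ is an initial segment of its
last model, and $\nu$ is a cardinal of $Q$, then $\cv\oplus_\nu Q$ is iterable.
\end{itemize}
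Mitchell's proof relies on these truncated phalanxes too, when it shows that both
final models of his comparison have size at least $\delta$. Their iterability is
what the realization argument of \cite[\S9]{cmip} provides for $K^c$ and its hulls.

Let $\tau$ be regular and consider a tree whose extenders have length less than
$\tau$. Say that its main branch \emph{passes} $\tau$ if a model $M_\gamma$ on the
branch, beyond all drops, has an initial segment $x$ of size less than $\tau$ whose
final image has size at least $\tau$. Here $x$ must be $M_\gamma$ itself or a level
$M_\gamma|\beta^{+M_\gamma}$, so that its images before stage $\tau$ remain of size
less than $\tau$.

Besides the Dodd--Jensen lemma and the copying construction, we use the following
standard facts.
\begin{itemize}
\item[(F1)] Since no class model has a Woodin cardinal, a phalanx is iterable if
its countable elementary substructures are. This is Woodin's absoluteness argument
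(see \cite{cmip}). Its usual proviso, that the models have no Woodin cardinals or
project across them, holds in our applications.
\item[(F2)] Each measure of an extender in a tree is $\Sigma_1$ definable, with
parameters, over the model to which the extender is applied
\cite[6.1.5]{fsit}. If that model satisfies $\mathrm{ZFC}^-$, the critical point is
therefore measurable in it. A nondropping branch of degree $k$ with critical points
at least $\theta$ adds no subsets of $\theta$, and no $r\Sigma_{k+1}$ definable ones.
\item[(F3)] Extenders used on opposite sides of a comparison are incompatible. If
two branches share their first and last models, and their embeddings agree below
$\xi$, then they use the same extenders for as long as the critical points are below
$\xi$. A branch which drops ends in an unsound model. If two such branches end in
the same model, they use the same extenders from their last drops onward.
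\item[(F4)] If a branch passes $\tau$, as witnessed by $x$, then it has length $\tau$.
For stationarily many $\xi$ on it, $\crit(i_{\xi\tau})=\xi$ and $i_{\xi\tau}(\xi)=\tau$,
and the subsets of $\xi$ in $M_\xi$ lie in the image of $x$. At most one side of a
comparison passes $\tau$.
\end{itemize}

Call an embedding \emph{standard} if it is a finite composition of branch embeddings
and of ultrapower maps by (possibly long) extenders of size less than $\lambda$. The
next lemma is the only place where hypotheses (1) and (2) are treated differently.

\begin{lem}\label{W}
There is a fully iterable $W\models\mathrm{ZFC}^-$, of regular height $\Omega>\lambda$,
such that $W|\lambda=L[\ce]|\lambda$ and the following hold.
\begin{itemize}
\item[(U)] Suppose an iterable phalanx, each of whose models has height less than
$\Omega$ or is a standard image of $W$ of height $\Omega$, is compared with a normal
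tree on $W$. Then the last model on the phalanx side has height at most $\Omega$, and
less than $\Omega$ if it is unsound.
\item[(R)] Standard embeddings $a,b\colon W\to L$, where $L$ has height $\Omega$, agree
on $W|\lambda$.
\end{itemize}
\end{lem}
\begin{proof}
Under (1), let $\Omega$ be the height of $K$ and let $W$ be Steel's soundness witness
for $K|\lambda$, which may be taken to be an iterate of $K$ \cite[\S\S3--5, 8]{cmip}.
Then $\Omega$ is thick in $W$, which gives (U). The common fixed points of $a$ and $b$
form a thick class, and $W|\lambda$ is included in the hull of every thick class, which
gives (R).

Under (2), choose a regular $\tau>\lambda$ above the size of the forcing, and let
$\Omega=\tau^{++}$ and $W=L[\ce]|\Omega$. If (U) failed, the phalanx side would pass
$\Omega$, making $\Omega$ a limit cardinal in the common part. The other side could not
pass $\Omega$, so its last model would have height $\Omega$ and a largest cardinal. This
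is a contradiction.

For (R) we use Woodin's proof of the Kunen inconsistency, in the way Goldberg
\cite{goldberg} does. Let $\vec S=\langle S_\beta:\beta<\tau\rangle$ be the $W$-least
partition of $\{\xi<\tau^+:\operatorname{cf}^W(\xi)=\omega\}$ into stationary sets. These
sets are stationary in $V$, and $a(\vec S)=b(\vec S)$ by definability. Both maps send
$\tau^+$ cofinally into the largest cardinal of $L$, so $\sup a[\xi]=\sup b[\xi]$ for club
many $\xi<\tau^+$. For such a $\xi$ in $S_\beta$, the ordinal $a(\xi)=b(\xi)$ lies in the
pieces of $a(\vec S)$ with indices $a(\beta)$ and $b(\beta)$. Hence $a(\beta)=b(\beta)$ for
all $\beta<\tau$.
\end{proof}

The maximality lemma is Steel's phalanx argument, stated over an iterate of $W$. In it
$R$ has height less than $\Omega$ or is a standard image of $W$ of height $\Omega$.

\begin{lem}\label{max}
Let $\cu=\cu^\nu$ be a normal tree on $W$ with last model $N$, where $\nu<\lambda$ is a
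cardinal of $R$ and $R|\nu=N|\nu$. Suppose that each countable $R_0\prec R$ with
$\nu\in R_0$ has an embedding $r$ into an initial segment of the last model of a normal
tree $\cv_0$ on $W$, such that $r$ is the identity below $\nu$ and $\cv_0^{r(\nu)}=\cu$.

Then $R$ is well founded, and there are a normal tree $\cv$ with $\cv^\nu=\cu$ and an
iteration map $t\colon R\to R'$, with $\crit(t)\ge\nu$, such that $R'$ is an initial
segment of the last model $N'$ of $\cv$. Moreover:
\begin{itemize}
\item[(a)] The subsets of $\nu$ in $R$ form an initial segment of those in $N$.
\item[(b)] If $e\colon W\to R$ is standard, then $R'=N'$, the main branch of $\cv$ does
not drop, and its embedding agrees with $t\circ e$ on $W|\lambda$.
\end{itemize}
\end{lem}
\begin{proof}
Each countable substructure of $\cu\oplus_\nu R$ embeds into a phalanx of the kind in (I).
So $\cu\oplus_\nu R$ is iterable, by (F1). Compare it with $\cu$, obtaining a last model
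$R'$ on its side and a normal extension $\cv$ of $\cu$ on the other. All the new extenders
have length greater than $\nu$. By (U), $R'$ is an initial segment of $N'$.

Follow the branch leading to $R'$ back to $R$ or, through $\cu$, to $W$. If it drops, then
$R'$ is unsound, so $R'=N'$. By (U) the main branch of $\cv$ drops as well, and (F3)
produces a new extender used on both sides, which is impossible. If it starts at $W$ and
does not drop, then by the Dodd--Jensen lemma $R'=N'$ and the main branch of $\cv$ does not
drop. By (R) the two branch embeddings agree below $\lambda$. The first new extender on the
way to $R'$ has critical point below $\nu$, so again it is used on both sides.

Thus the branch starts at $R$ and does not drop, and $t$ is its embedding. Clause (a) holds
because $R$ and $R'$ have the same subsets of $\nu$. Clause (b) follows from the
Dodd--Jensen lemma and (R).
\end{proof}

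\section{Proof of the main theorem}
\subsection*{Notation and summary}

Fix a structure $\ca\in L[\ce]$ on $\kappa$ and a club $C\in L[\ce]$ in $\kappa$. Let $Y$ be
a set of finite sequences of ordinals. A set $D$ is \emph{good} for $Y$ if
\[
u\cat\vec\xi\in Y\iff u\cat\vec\zeta\in Y
\]
whenever $\vec\xi,\vec\zeta\in[D]^k$ and the entries of $u$ are below those of $\vec\xi$ and
$\vec\zeta$. A \emph{solution} for $(Y,C)$ is a subset of $C$ which is good for $Y$ and
consists of infinite cardinals of the mouse under discussion. By Rowbottom's argument, a
measurable limit point $\gamma$ of $C$ has a solution of order type $\gamma$ below it.

Put $Z=\{\langle l\rangle\cat u:\ca\models\varphi_l(u)\}$, where $\varphi_l$ enumerates the
formulas. A solution for $(Z,C)$ of limit order type is a normal set of indiscernibles for
$\ca$, since a value $f(\vec\xi)<\xi_0$ is shared by all higher tuples. So we want such a
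solution in $W$, of order type at least $\delta$. Choose a proper level
$m\prec W|\kappa^{+W}$ containing $Z$ and $C$, and put
\[
Z^+=\{\langle l\rangle\cat u\in\kappa^{<\omega}:m\models\varphi_l(u,Z,C)\}.
\]

Suppose that $I$ is a set of ordinals whose supremum $\theta$ has uncountable cofinality. For
$Y\subseteq\theta^{<\omega}$ let
\[
Y'=\{u:u\cat\gamma\in Y\text{ for all large }\gamma\in I\}.
\]
Say that $\gamma$ \emph{respects} $Y$ if $u\cat\gamma\in Y\iff u\in Y'$ for all
$u\in\gamma^{<\omega}$. Removing one coordinate at a time shows that a set of ordinals which
respect $Y,Y',Y'',\dots$ is good for $Y$. Conversely, if a tail of $I$ is good for $Y$, then
its members respect $Y,Y',Y'',\dots$, and so it is good for $Y'$.

Take $X$ from proposition~\ref{hull} with $W,Z^+,C\in X$. Let $\pi$ invert its collapse, and put
$\barw=\pi^{-1}(W)$ and $\alpha=\crit(\pi)<\delta$. Then $\barw$ is iterable, and $\alpha$ is a
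cardinal of $\barw$ below which it agrees with $W$.

We shall compare $W$ with $\barw$ up to $\delta$ and show that the side of $W$ passes $\delta$.
This gives a solution for $(Z^+,C)$ in $V$, which we then trade for a solution for $(Z,C)$ in $W$.

\subsection*{The construction of $\ct$ and $\cu$}

We build a tree $\ct$ on $W$ and a normal tree $\cu$ on $\barw$ in stages $\xi<\delta$, adding
branches at limits. At the start of stage $\xi$ their last models agree below $\xi$.

Suppose that the last model $M$ of $\ct$ has been reached without a drop, that $\mu\le\xi$ is a
successor cardinal of $M$, and that $\xi+1\subseteq Q\prec M$ with $|Q|<\delta$. Say that $Q$ is
\emph{$\mu$-absorbed} if it embeds elementarily, by a map which is the identity on $\mu+1$, into
an initial segment of the last model of a normal extension of the current $\cu$ by extenders of
length at least $\xi$. This is a relative of Steel's notion of an $\alpha$-strong mouse
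\cite[\S6]{cmip}. Stage $\xi$ has two steps.
\begin{enumerate}
\item If there are such $\mu$ and $Q$ with $Q$ not $\mu$-absorbed, choose them, and add the
collapse of $Q$ to $\ct$ as a successor of $M$. Count this as a drop, and give $M$ the exchange
ordinal $\mu$.
\item If the last models now differ at index $\xi$, use the extenders with that index as in any
comparison.
\end{enumerate}

The tree $\ct$ copies to a normal tree on $W$, in which $M$ and an inserted hull $Q$ are sent to
the same model. The copy map for $Q$ is that for $M$ composed with the inverse of the collapse.
The two maps agree through $\xi$, and the next extender $E$ has $\gen(E)\ge\mu$, so the shift lemma
applies. A branch meets at most one inserted hull. Hence the branches of the copy give well founded
branches for $\ct$. Since $Q$ and $M$ agree through $\xi$ and $\mu$ is a cardinal of both, the proofs
of (F2)--(F4) are unaffected, except that an insertion does not make a model unsound.

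\begin{lem}\label{absorb}
The construction lasts $\delta$ stages, so the final models $M$ and $N$ of $\ct$ and $\cu$ have a
common initial segment $P$ of height $\delta$.

Suppose the main branch of $\ct$ does not drop. Let $\mu<\delta$ be a successor cardinal of $M$, let
$\zeta<\delta$, and let $A\subseteq M$ be countable. Then the hull of $A\cup(\mu+1)$ in $M$ embeds
elementarily, fixing $\mu+1$ pointwise, into an initial segment of the last model of a normal tree
$\cu'$ on $\barw$ which uses the same extenders of length less than $\zeta$ as $\cu$.
\end{lem}
\begin{proof}
The construction can stop early only if one last model has height less than $\delta$ and is an initial
segment of the other. Its branch has then dropped. If there is an ordinary drop on that branch, the
model is unsound, so the two models are equal, contrary to (F3). Otherwise it is an iterate of an
inserted hull $Q$, by extenders with critical points above the corresponding $\mu$. The iteration map
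then shows that $Q$ was $\mu$-absorbed, contrary to its choice.

Now suppose the main branch does not drop. There are arbitrarily large $\xi<\delta$ such that the last
model $M_\xi$ at the start of stage $\xi$ lies on this branch and the embedding $M_\xi\to M$ is the
identity below $\xi$. This is clear if $\ct$ stops growing, and otherwise it holds for club many $\xi$.
Take such a $\xi>\mu,\zeta$ with $A$ in the range of that embedding. No hull was inserted at stage $\xi$,
since otherwise each successor of $M_\xi$ would be the hull or an ultrapower with critical point below
$\xi$. So the hull in $M_\xi$ of $\xi+1$ and the preimage of $A$ was $\mu$-absorbed. Restrict the
embedding which witnesses this.
\end{proof}

\begin{lem}\label{passes}
The main branch of $\ct$ passes $\delta$.
\end{lem}
\begin{proof}
Suppose not. A drop would give a model of size less than $\delta$, so there is none. Let $i\colon W\to M$
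be the branch embedding, and let $\rho=\min(\alpha,\crit(i))$, with $\rho=\alpha$ if $i$ is the identity.
The extenders of $\cu$ have length greater than $\alpha$, so $\alpha$ is a cardinal of $P$.

We have $\rho^{+W}<\delta$. If $\rho=\crit(i)$, this is because the first extender on the branch has length
less than $\delta$. Otherwise $\rho=\alpha$ is a cardinal of $W$, and $\alpha^{+W}=\delta$ would make $\alpha$
definable from $W$ and $\delta$, whereas $\alpha\notin X$. Since the branch does not pass $\delta$, it follows
that $\mu=i(\rho^{+W})<\delta$.

Copy $\cu$ to a tree $\pi\cu$ on $W$, with copy maps $\pi_\gamma$, the last of which is $\sigma$. These maps
agree with $\pi$ on $\alpha+1$. Put $\nu=\sigma(\mu)$. As $\pi\cu$ is based on $W|\kappa$, we have $\nu<\lambda$.
Let $R$ be the ultrapower of $M$ by $\sigma$, formed with functions on $[\mu]^k$ and seeds $a\in[\nu]^k$, so that
\[
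R\models\varphi([a,f])\iff a\in\sigma\bigl(\{u:M\models\varphi(f(u))\}\bigr).
\]
The ultrapower map $e\colon M\to R$ agrees with $\sigma$ on $M|\mu$, and $R|\nu=\sigma(M|\mu)$.

We check the hypothesis of lemma~\ref{max} for $R$ and $(\pi\cu)^\nu$. Given a countable $R_0\prec R$, let $A$ be
a countable set of functions representing its elements. Choose $\zeta$ with $\mu<\zeta<\delta$ so that $P|\zeta$
contains the countably many sets $\{u:M\models\varphi(\vec f(u))\}$ with $\vec f$ from $A$. Lemma~\ref{absorb} gives
a tree $\cu'$ and an embedding $h$, which fixes all these sets. The last copy map $\sigma'$ for $\pi\cu'$ agrees
with $\sigma$ on $P|\zeta$. Hence
\[
r([a,f])=\sigma'(h(f))(a)
\]
embeds $R_0$ into an initial segment of the last model of $\pi\cu'$. It fixes the ordinals up to and including $\nu$,
and $(\pi\cu')^\nu=(\pi\cu)^\nu$.

Apply clause (b) of the lemma to $e\circ i$. We obtain a normal extension of $(\pi\cu)^\nu$ whose branch embedding $s$
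satisfies
\begin{equation}\label{agree}
s(x)=\sigma(i(x))\qquad\text{for all }x\in W|\rho^{+W}.
\end{equation}
Thus $\crit(s)=\rho$ and $s(\rho)<\nu$. The first extender $G$ on this branch has $\lh(G)<s(\rho)<\nu$, so it is the
copy $\pi_\gamma(E)$ of an extender $E$ of $\cu$. Its critical point $\rho$ is therefore in the range of $\pi_\gamma$,
which $\alpha$ is not. So $\rho=\crit(i)<\alpha$ and $\crit(E)=\rho$.

Let $F$ be the first extender on the main branch of $\ct$. The models $W$, $P$ and $\barw$ have the same subsets
$x$ of $[\rho]^k$, and $\pi_\gamma$ fixes them. For $a$ below $\min(\gen(E),\gen(F))$, equation \eqref{agree} gives
\[
x\in F_a\iff a\in i(x)\iff\sigma(a)\in s(x)\iff x\in G_{\pi_\gamma(a)}\iff x\in E_a.
\]
So $E$ and $F$ are compatible, contrary to (F3).
\end{proof}

\subsection*{The indiscernibles in $V$}

\begin{lem}\label{inV}
There is a solution for $(Z^+,C)$ of order type $\delta$.
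\end{lem}
\begin{proof}
Let $S$ be the stationary set which (F4) gives for $\ct$. Each $\xi\in S$ is regular in $P$. The models $P$ and $M_\xi$
have the same subsets of $\xi$, and there are fewer than $\delta$ of them. Call $Y\subseteq\delta^{<\omega}$
\emph{amenable} if $Y\cap\xi^{<\omega}\in P$ for all $\xi<\delta$. For amenable $Y$, Fodor's lemma shows that
stationarily many of the sets $Y\cap\xi^{<\omega}$ are images of one set. Consequently
\begin{equation}\label{amen}
Y=i_{\xi\delta}(Y\cap\xi^{<\omega})\qquad\text{for all large }\xi\in S.
\end{equation}

The main branch of $\cu$ does not pass $\delta$, so it does not drop. Its embedding $j$ maps $\delta$ into $\delta$. For
suppose $\beta<\delta$ is least with $j(\beta)\ge\delta$, and take $\xi\in S$ with $j[\beta]\subseteq\xi$. The map
$y\mapsto j(y)\cap\xi$ is one to one on subsets of $\beta$, so $\beta^{+\barw}<\delta$, and the branch would pass
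$\delta$. It follows that $j(\delta)=\delta$.

Put $B=j(\pi^{-1}(Z^+))$ and $C^*=j(\pi^{-1}(C))$. Both are amenable, and $C^*$ is club in $\delta$. It is enough to find
a solution $D$ for $(B,C^*)$ such that $j^{-1}[D]$ is unbounded in $\delta$. For then $\pi[j^{-1}[D]]$ is as required, by
elementarity.

Shrink $S$ so that its members are limit points of $C^*$, are closed under $j$, and satisfy \eqref{amen} for $B$ and $C^*$.
Each $\xi\in S$ is regular in $\barw$, since a cofinal $c\subseteq\xi$ of smaller order type would make $j(c)\cap\xi$
singularize $\xi$ in $P$. Let $j_\xi\colon\barw\to N_\xi$ be the part of $j$ given by the extenders with critical point below
$\xi$. Regularity and closure give $j_\xi(\xi)=\xi$. Thus $j_\xi(y)=j(y)\cap\xi$ for $y\subseteq\xi$, and $N_\xi$ agrees with
$P$ below $\xi^{+P}$.

\smallskip\noindent\textbf{Case 1} (\textsl{for some $\xi\in S$, the model $P$ contains a solution for $(B,C^*)$ which is
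cofinal in $\xi$}). By elementarity of the maps $i_{\xi\xi'}$ this holds for all larger members of $S$, and the least such
solutions $D_\xi$ satisfy $i_{\xi\xi'}(D_\xi)=D_{\xi'}$. So their union $D$ is a solution. By elementarity of $j_\xi$, we have
$D_\xi=j_\xi(\bar D_\xi)$ for a cofinal $\bar D_\xi\subseteq\xi$. Since $j[\bar D_\xi]\subseteq D$, the set $j^{-1}[D]$ is
unbounded.

\smallskip\noindent\textbf{Case 2} (\textsl{otherwise}). No $\xi\in S$ is measurable in $N_\xi$, so $j(\xi)=\xi$ by (F2). For
the same reason the main branch of $\ct$ drops, so the models $M_\xi$ have size less than $\delta$. The measure
$U_\xi=\{y:\xi\in i_{\xi\delta}(y)\}$ is $\Sigma_1$ definable over $M_\xi$. By Fodor's lemma we may shrink $S$ so that the same
formula, with corresponding parameters, defines all the $U_\xi$. Then $y\in U_\xi\iff i_{\xi\xi'}(y)\in U_{\xi'}$ for $\xi<\xi'$
in $S$.

Let $Y$ be amenable. By \eqref{amen}, for all large $\xi<\xi'$ in $S$ and all $u\in\xi^{<\omega}$,
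\[
u\cat\xi\in Y\iff u\cat\xi'\in Y.
\]
So if $Y'$ is computed from $S$, all large $\xi\in S$ respect $Y$. It follows that $Y'$ is amenable too. Hence a tail $D$ of $S$
respects all of $B,B',B'',\dots$. This $D$ is a solution, and $j$ fixes it pointwise.
\end{proof}

\subsection*{The indiscernibles in $W$}

The last step is a form of Jensen's indiscernibles lemma \cite{djk}.

\begin{lem}\label{inW}
$W$ contains a solution for $(Z,C)$ of order type at least $\delta$.
\end{lem}
\begin{proof}
Let $I$ be given by lemma~\ref{inV}. Its supremum $\theta$ is a limit cardinal of $W$ of cofinality $\delta$. Call
$Y\subseteq\theta^{<\omega}$ \emph{tame} if a tail of $I$ is good for $Y$. We identify subsets of $\theta^{<\omega}$ with subsets of
$\theta$, and every use of lemma~\ref{max} will have $\nu=\theta$ and $\cu$ trivial.

Let $m^*$ be the collapse of the hull of $\theta\cup\{Z,C\}$ in $m$. Since $I$ is good for $Z^+$, all subsets of $\theta$ in $m^*$ are
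tame. By lemma~\ref{max}(a) they form an initial segment of those in $W$.

If all subsets of $\theta$ in $W$ are tame, let $n=W$. Otherwise let $n$ be the first level of $W$ over which a set that is not tame can
be defined. This level projects to $\theta$, so there is $k$ with $\rho_{k+1}(n)=\theta<\rho_k(n)$, unless it has a top extender $F$ with
$\gen(F)=\theta$. In that exceptional case replace $n$ by $\ult(W,F)$, which has the same subsets of $\theta$. In all cases the subsets of
$\theta$ in $n$ are tame, and they include $Z\cap\theta^{<\omega}$ and $C\cap\theta$.

By tameness, the tails of $I$ generate a normal ultrafilter $U$ on the subsets of $\theta$ in $n$. Let $i_U\colon n\to R$ be the ultrapower,
of degree $k$ if $n$ is a proper level of $W$. Given a countable $R_0\prec R$, choose $\gamma\in I$ lying in the countably many relevant
members of $U$. Then $[f]\mapsto f(\gamma)$ embeds $R_0$ into $n$, fixing the ordinals below $\theta$ and sending $\theta$ to $\gamma$. So
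lemma~\ref{max} applies to $R$, and gives $t\colon R\to R'$ and a tree $\cv$ with last model $N'$.

The subsets of $\theta^{<\omega}$ in $R$ are exactly the sets $Y'$ with $Y\in n$, so they are tame. They include those in $n$, and they form
an initial segment of those in $W$. By the choice of $n$, therefore, $R$ and $n$ have the same subsets of $\theta$. In particular $n$ is
closed under $Y\mapsto Y'$.

\smallskip\noindent\textbf{Case 1} (\textsl{$n$ is a proper level of $W$}). Let $p$ be the standard parameter of $n$, and let $T$ be the
$r\Sigma_{k+1}$ theory of $R$ with parameters in $\theta\cup\{\theta,i_U(p)\}$. Using $t$, we see that $T$ is definable over $R'$. The
extenders of $\cv$ are longer than the limit cardinal $\theta$, so $\cv$ can drop only at critical points at least $\theta$. Hence $T\in W$,
by (F2).

Each $y\subseteq\theta$ in $n$ is defined from $p$ and ordinals below $\theta$, and $T$ records whether $\theta\in i_U(y)$. So $U\in W$. Thus
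the sequence $Z,Z',Z'',\dots$, restricted to $\theta$, is in $W$, and so is the set of infinite cardinals in $C\cap\theta$ which respect all
its terms. This set is a solution, and it includes a tail of $I$.

\smallskip\noindent\textbf{Case 2} (\textsl{$n=W$ or $n=\ult(W,F)$}). It suffices to show that $\theta$ is measurable in $n$. For then $n$
contains a solution of order type $\theta$, and this subset of $\theta$ is in $W$. Let $s$ be the branch embedding of $\cv$. If $n=W$ then
$s$ agrees with $t\circ i_U$ on $W|\lambda$, so $\crit(s)=\theta$ and (F2) applies.

If $n=\ult(W,F)$ then $s$ agrees with $t\circ i_U\circ i_F$ on $W|\lambda$. So the first extender $G$ on its branch agrees with $F$ below
$\theta$. If $\gen(G)>\theta$, the initial segment condition puts $F\restrict\theta$ in $N'$. But $F\restrict\theta$ is coded by a subset of
$\theta$ which is not in $n$, while $N'$, $R$ and $n$ have the same subsets of $\theta$. Hence $G=F$, and $s=s'\circ i_F$, where $s'$ is the
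rest of the branch. Both $s'$ and $t\circ i_U$ are the identity below $\theta$, and they agree on $i_F[W|\lambda]$. They therefore agree at
$\theta$. So $\crit(s')=\theta$, and (F2) applies again.
\end{proof}

Since $W$ and $L[\ce]$ have the same subsets of $\kappa$, this proves theorem~\ref{main}.

\section{Some questions}

Mitchell asked what survives when $\delta$ is singular. Our argument does not answer this, as it presses down on $\delta$ throughout. It
does suggest two questions about the proof itself.

\begin{question}
Does the conclusion of lemma~\ref{absorb} hold for the ordinary comparison of $W$ with $\barw$, with no hulls inserted?
\end{question}

\begin{question}
Can lemma~\ref{passes} be proved without iterating truncated phalanxes?
\end{question}

One expects the normalization methods of \cite{stacks} to derive (I) from iterability for normal trees. An argument which avoids (I)
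altogether would be more informative.

\end{document}
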